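\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\orig}{\mathbf{0}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\tr}{tr}

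\title[Nondegenerate singularities and the maximum principle]{Passing through nondegenerate singularities by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Sun, Wang and Xue that a nondegenerate cylindrical singularity of mean curvature flow is isolated in spacetime, has a mean convex and noncollapsed neighborhood, and changes the topology by one surgery. The proof compares the flow with its own parabolic dilations. It needs no classification of ancient solutions, no frequency function and no elliptic regularization. It also gives the sharp noncollapsing constant and the exact rate of the mean curvature just after the singular time.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper gives a new proof of the theorem of Sun--Wang--Xue \cite{SWX25} on the passage of a mean curvature flow through a \emph{nondegenerate cylindrical singularity}.

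The picture to keep in mind is a dumbbell whose neck pinches. One expects the neck to break at one point, and the two resulting cusps to round off at once and recede. The tangent flow cannot confirm this, because a shrinking cylinder is empty after its singular time. For all it tells us, the cusps could shed infinitely many small components. The theorem says that under a nondegeneracy condition the expected picture is right, for every type of cylinder and in every dimension.

Fix $1\le k\le n-1$, put $m=n-k$ and $\varrho=\sqrt{2m}$, and write points of $\R^{n+1}$ as $X=(x,y)\in\R^{m+1}\times\R^k$. Let
\[
\cC_{n,k}=\{|x|=\varrho\},\qquad \cC^*_{n,k}(r)=\{|y|=r\},\qquad Q_r=\{|x|<r,\ |y|<r\}.
\]
A flow $t\mapsto\bM(t)$ has a \textbf{cylindrical} singularity modeled on $\cC_{n,k}$ at $(\orig,0)$ if the rescaled flow $\cM(\tau)=e^{\tau/2}\bM(-e^{-\tau})$ converges to $\cC_{n,k}$, smoothly on compact sets and with multiplicity one, as $\tau\to\infty$. The singularity is \textbf{nondegenerate} if the graphical function of $\cM(\tau)$ has the normal form of Sun--Xue \cite{SX22} with leading term $\frac{\varrho}{4\tau}(|y|^2-2k)$. Definition \ref{def:nondeg} makes this precise.

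\begin{theorem}[{\cite[Theorem 1.1]{SWX25}}]\label{thm:main}
Let $\bM$ be a unit-regular, cyclic mod $2$ Brakke flow in $\R^{n+1}$, defined for $-1<t<1$, with a nondegenerate singularity modeled on $\cC_{n,k}$ at $(\orig,0)$. Fix $0<\alpha<n-k$. For $r_\circ>0$ put $t_\circ=r_\circ^2/(16|\log r_\circ|)$ and $Q=Q_{r_\circ}$, and let $N_t$ be the part in $\overline Q$ of the time $t$ slice of $\spt\bM$. If $r_\circ$ is small enough, the following hold for $|t|\le t_\circ$.
\begin{enumerate}[label={\normalfont(\roman*)}]
\item\label{i:iso} \textup{(isolatedness)} The flow has no singular point in $\overline Q\times[-t_\circ,t_\circ]$ other than $(\orig,0)$.
\item\label{i:mc} \textup{(mean convexity)} The sets $N_t$ are pairwise disjoint, and the mean curvature is positive at their regular points.
\item\label{i:nc} \textup{(noncollapsing)} Each $N_t$ is $\alpha$-noncollapsing.
\item\label{i:bdy} \textup{(boundary)} $N_t\cap\partial Q$ bounds a closed tubular neighborhood $\cU(t)$ of $\{x=0,\ |y|=r_\circ\}$ in $\partial Q\cap\cC^*_{n,k}(r_\circ)$, and $\cU(t)$ depends smoothly on $t$.
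\item\label{i:before} \textup{(before the singular time)} For $t<0$, $N_t$ is a smooth graph over $\cC_{n,k}\cap\{|y|\le r_\circ\}$.
\item\label{i:at} \textup{(at the singular time)} $N_0$ is the graph over the same set of a function which, as $y\to0$, equals
\[
\frac{\varrho\,|y|}{2\sqrt{-\log|y|}}\,(1+o(1))-\varrho ,
\]
uniformly in the spherical variable.
\item\label{i:after} \textup{(after the singular time)} For $t>0$, the map $\bP_t(x,y)=(x,r_\circ y/|y|)$ is a diffeomorphism from $N_t$ onto $\cU(t)$. Thus $N_t$ is a graph over the dual cylinder $\cC^*_{n,k}(r_\circ)$.
\item\label{i:top} \textup{(topology change)} For $t>0$, $N_t$ arises from $N_{-t_\circ}$ by an $(n-k)$-surgery: $\bS^{n-k}\times\BB^k$ is replaced by $\BB^{n-k+1}\times\bS^{k-1}$.
\end{enumerate}
\end{theorem}

The noncollapsing constant is not specified in \cite{SWX25}. The threshold $n-k$ is the constant of the cylinder, so it cannot be raised.

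\begin{remark}
Rotationally symmetric flows were treated by Altschuler--Angenent--Giga \cite{AAG95}, and the profile \ref{i:at} appears in that setting in Angenent--Vel\'azquez \cite{AV97}. Isolatedness, mean convexity and graphicality before the singular time are due to Sun--Xue \cite{SX22}. Mean convex neighborhoods exist without any nondegeneracy, by Choi--Haslhofer--Hershkovits \cite{CHH22} and Choi--Haslhofer--Hershkovits--White \cite{CHHW22} for $k=1$, and by Bamler--Lai \cite{BL25} for all $k$. None of these results is used below.
\end{remark}

Our proof also determines how fast the flow recovers from the singularity. For a rate of this kind in rotationally symmetric Ricci flow, see \cite{ACK12}.

\begin{corollary}\label{cor:rate}
In the setting of Theorem \ref{thm:main}, as $t\searrow0$,
\[
\min_{N_t}|y|=(1+o(1))\sqrt{2t|\log t|},\qquad
\max_{N_t}H=(1+o(1))\sqrt{\frac{|\log t|}{2t}} .
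\]
\end{corollary}

\subsection{Why another proof?}
Theorem \ref{thm:main} is the local input to recent work on generic flows and on flows with surgery \cite{Sze26a,Sze26b,DHS26}. Its proof in \cite{SWX25} develops an $L^2$ nonconcentration estimate and a discrete frequency function. It obtains noncollapsing from elliptic regularization with boundary, and then identifies the limit flows by the classification theorem of Du--Zhu \cite{DZ22}. The canonical neighborhood theorem of \cite{BL25} describes the limit flows near any cylindrical singularity, but it rests on a complete classification of ancient asymptotically cylindrical flows. Bamler--Schulze--Wang \cite{BSW26} deduce from it a short Morse-theoretic description of the change of topology. They do so by smoothing the spacetime track, and do not address isolatedness.

The proof given here classifies no limit flows. Besides the definition of nondegeneracy and classical interior regularity for parabolic and elliptic equations, it uses the general facts about mean curvature flow listed in Section \ref{ss:brakke}. All of them concern arbitrary flows or the exact round cylinder.

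\subsection{Main Idea of the Proof}
The normal form predicts that the cross-section over $y$ is a round sphere which disappears at the time
\[
\xi=\frac{|y|^2}{4|\log|y||}.
\]
A compactness argument confirms this in the \emph{cylindrical region} $t\le a\xi$, for each $a<1$. The difficulty lies in the remaining \emph{tip region} $t>a\xi$, where at first we know nothing about regularity.

\subsubsection{A dilation estimate}
Let $W=\vec H/|\vec H|^2$ be the gradient of the arrival time. The function $f=2t-X\cdot W$ measures the failure of the flow to be self-similar about the origin. It solves a linear parabolic equation with no zeroth order term. The normal form makes $f$ small where $|y|\le R\sqrt{-t}$, and two explicit barriers then give $f=o(\xi+|t|)$ in the whole cylindrical region.

\subsubsection{Dilating about a later point}
Let $(x_0,y_0,t_0)$ be a point of the tip region. We enclose it in a box whose parabolic boundary meets the flow only in the cylindrical region, and we dilate the flow about $(x_0,0,t_0)$. Changing the center replaces $f$ by $f-2t_0+(x_0,0)\cdot W$. On the parabolic boundary the term $-2t_0$ dominates, so small dilations move the flow off itself there. By avoidance they do so in the whole box, whatever singularities it contains. At our point these dilations move only in space, in the direction $(0,y_0)$. Hence the tangent flows are Lipschitz graphs in that direction, and must be planes. This proves regularity and the graph property at the same time.

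\subsubsection{Noncollapsing}
The flow is now smooth away from one point, and the two-point maximum principle applies once we control its behavior as $t\searrow0$. The graph property bounds the noncollapsing ratio by a power of $|\log t|$. A supersolution of size $t^{-\beta}$ absorbs this loss.

\medskip
Several ingredients come from earlier work. The quantity $X\cdot\nu+2tH$ was used for star-shaped flows by Smoczyk \cite{Smo98} and Lin \cite{Lin15}. Comparison of a weak flow with its dilations and translations goes back to the nonfattening criteria of Soner \cite{Son93} and Barles--Soner--Souganidis \cite{BSS93}. Chodosh--Choi--Mantoulidis--Schulze \cite{CCMS24} used the sign of $X\cdot\nu+2tH$ to show that their one-sided ancient flows are smooth at the time of the center of dilation, and this is the closest precedent for our regularity argument. Section \ref{ss:cyl} is a compactness version of the pseudolocality argument in \cite{SX22,SWX25}. The two-point inequality is that of \cite{And12,ALM13,Bre15}. What we add is the dilation estimate, the choice of centers and boxes, and the supersolution at the singular point.

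\subsection{Organization of the paper}
Section \ref{s:prelim} collects definitions and standard facts. Section \ref{s:cyl} treats the cylindrical region and proves the dilation estimate. Section \ref{s:tip} proves regularity in the tip region. Section \ref{s:proof} deduces Theorem \ref{thm:main} and Corollary \ref{cor:rate}. The appendix verifies a local form of the two-point inequality.

\section{Preliminary}\label{s:prelim}

\subsection{Brakke flow and avoidance}\label{ss:brakke}
By a \emph{flow} we mean an $n$-dimensional integral Brakke flow in $\R^{n+1}$ which is unit-regular and cyclic mod $2$ \cite{Bra78,Ilm94,Whi09}. A point of the spacetime support is \emph{regular} if the flow is smooth, embedded and of multiplicity one in a full spacetime neighborhood of it. Unit-regular means that points of Gaussian density $\Theta=1$ are regular. Cyclic means that for almost every $t$ the mod $2$ chain of the time slice has no boundary. For $\zeta\in\R$, let $\bC_\zeta$ be the shrinking cylinder with support $\{|x|^2=2m(\zeta-t)\}$.

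A \emph{box} is a set $D=\overline\Omega\times[t_1,t_2]$ with $\Omega\subset\R^{n+1}$ a bounded domain. Its parabolic boundary is $\partial_pD=(\overline\Omega\times\{t_1\})\cup(\partial\Omega\times[t_1,t_2])$. We use five standard facts.

\begin{enumerate}[label={\normalfont(F\arabic*)}]
\item\label{F:cpt} \emph{Compactness and local regularity} \cite{Bra78,Ilm94,Whi05,Whi09,SW20}. A sequence of flows with locally bounded masses at one time subconverges, at later times, to a flow. The spacetime supports converge in the local Hausdorff sense, and the convergence is smooth near regular points of the limit.

\item\label{F:tan} \emph{Tangent flows} \cite{Hui90,Whi97}. The density $\Theta$ is upper semicontinuous. For $t<0$, a tangent flow at a point $p$ of the support has the form $\sqrt{-t}\,\Sigma$, where $\Sigma\neq0$ is an integral varifold with $\vec H=-X^\perp/2$ and multiplicity at most $\Theta(p)$. A cylindrical singularity has $\Theta\le\sqrt{2\pi/e}<2$ \cite{Sto94}.

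\item\label{F:uniq} \emph{Uniqueness of the cylinder.} A flow which agrees with $\bC_\zeta$ for all sufficiently negative times equals $\bC_\zeta$. Indeed, if the two agree before a time $t^*<\zeta$, then the Gaussian ratios at small scales are uniformly close to $1$ near time $t^*$. By \cite{Whi05} the flow remains a smooth graph of bounded curvature over the cylinder a little longer, and the maximum principle identifies the two. At time $\zeta$ the mass is zero, and it stays zero.

\item\label{F:avoid} \emph{Avoidance.} Let $\cS,\cS'$ be the spacetime supports of two flows, defined on an open time interval containing that of a box $D$. If $\cS\cap\cS'$ meets $D$, then it meets $\partial_pD$. This is the comparison theorem in bounded domains \cite[Theorem 4.1]{CGG91}, applied to $\chi_{\cS}$ and $1-\chi_{\cS'}$, which are a viscosity subsolution and supersolution of the level set equation \cite{Ilm94,AS96}. See also \cite{Whi95,HW23}.

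\item\label{F:EH} \emph{Interior estimate} \cite[Theorem 3.1]{EH91}. Suppose that in $\BB_d(X_0)\times(t_0-d^2,t_0]$ a smooth flow is a graph in the direction of a unit vector $e$, with $|\nu\cdot e|\ge1/\Lambda$. Then $|A|\le C_n\Lambda^2/d$ in $\BB_{d/2}(X_0)$ at time $t_0$.
\end{enumerate}

\subsection{Nondegenerate singularity}
We use the definition in \cite[Section 2.3]{SWX25}, which is the full rank case of the normal form theorem of \cite{SX22}.

\begin{definition}\label{def:nondeg}
A cylindrical singularity at $(\orig,0)$ is \textbf{nondegenerate} if, for large $\tau$, the rescaled flow $\cM(\tau)$ is in $Q_{\sqrt\tau}$ the smooth multiplicity one graph $\{|x|=\varrho+u(\theta,y,\tau)\}$ over $\cC_{n,k}$, and as $\tau\to\infty$,
\begin{gather}
\bigg\|\,\varrho+u-\varrho\sqrt{1+\frac{|y|^2-2k}{2\tau}}\,\bigg\|_{C^1(\{|y|<\sqrt\tau\})}\to0,\label{eq:N1}\\
\tau u\to\frac\varrho4(|y|^2-2k)\quad\text{in }L^2_{\mathrm{loc}}(\cC_{n,k}).\label{eq:N2}
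\end{gather}
\end{definition}

In \cite{SWX25}, \eqref{eq:N2} is required in a Gaussian $H^1$ norm and with a rate. We need only the weaker form above, and only through the consequence
\begin{equation}\label{eq:utau}
\tau\,\partial_\tau u\to0\quad\text{locally uniformly on }\cC_{n,k}.
\end{equation}
To see this, note that $0$ solves the equation for $u$, and that $u\to0$ in $C^\infty_{\mathrm{loc}}$. So $u$ solves a homogeneous linear parabolic equation whose coefficients are bounded in $C^\infty_{\mathrm{loc}}$. Let $\tau_j\to\infty$. By \eqref{eq:N2} and interior estimates, the functions $\tau_ju(\cdot,\tau_j+s)$ converge smoothly on compact sets to a limit that does not depend on $s$. This gives \eqref{eq:utau}.

\subsection{Jacobi fields and noncollapsing}
At a regular point with $\vec H\ne0$, set
\[
H=|\vec H|,\qquad \nu=-\vec H/H,\qquad W=-\nu/H,\qquad f=2t-X\cdot W .
\]
Near such a point the spacetime support is a smooth hypersurface with conormal $dt-W\cdot dX$. Along the flow define
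\[
\Box=\partial_t-\Delta,\qquad \cL=\Box-2\nabla\log H\cdot\nabla .
\]
The functions $H$, $\nu$ and $X\cdot\nu+2tH$ are annihilated by $\Box-|A|^2$. Hence
\begin{equation}\label{eq:L}
(\Box-|A|^2)(H\psi)=H\cL\psi\ \text{ for all }\psi,\qquad \cL W=0,\qquad \cL f=0 .
\end{equation}
If $\psi$ is the restriction of a function on spacetime, with spatial derivative $D\psi$, then
\[
\cL\psi=\psi_t-\tr_{\nu^\perp}D^2\psi-2\nabla\log H\cdot D\psi .
\]

For a regular point $X$ of a hypersurface $N$, put
\begin{equation}\label{eq:Z}
Z_N(X)=\sup_{Y\in N\setminus\{X\}}\frac{2|(X-Y)\cdot\nu(X)|}{|X-Y|^2}.
\end{equation}
We call $N$ \textbf{$\alpha$-noncollapsing} if $Z_N\le H/\alpha$ at all regular points. The quotient in \eqref{eq:Z} is at most $2/|X-Y|$. On a round cylinder $\bS^m\times\R^k$ one has $Z=H/m$.

\subsection{Use of constants}
From now on $\bM$ is as in Theorem \ref{thm:main}, $\cS$ is its spacetime support, and $M_t$ is the time $t$ slice of $\cS$. Positive constants $C,c$ depend only on $n$ and on the parameter $a$ introduced below. The symbol $o(\cdot)$ refers to the limit $(X,t)\to(\orig,0)$ within the set under discussion.

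\section{A dilation estimate in the cylindrical region}\label{s:cyl}

\subsection{The cylindrical region}\label{ss:cyl}
Let $\xi(s)=s^2/(4|\log s|)$ and $\xi(0)=0$. For small $s>0$,
\begin{equation}\label{eq:xi}
2\xi\le s\xi'\le3\xi,\qquad s\xi''\le2\xi',\qquad s^2=(2+o(1))\,\xi|\log\xi| .
\end{equation}
As a function on spacetime, $\xi$ means $\xi(|y|)$.

\begin{lemma}\label{lem:blowup}
Suppose that $y_j\to0$, $T_j\searrow0$ and $\xi(|y_j|)/T_j\to\zeta<\infty$. Then the flows
\[
\bM_j(t)=T_j^{-1/2}\big(\bM(T_jt)-(0,y_j)\big)
\]
converge to $\bC_\zeta$.
\end{lemma}

\begin{proof}
Put $\tau_j=|\log T_j|$ and $\xi_j=\xi(|y_j|)$. Since $\xi_j\log(\xi_j/T_j)=O(T_j)$, the last formula in \eqref{eq:xi} gives $|y_j|^2/(2T_j\tau_j)\to\zeta$.

Fix $s>2\zeta$ and put $\tau=\tau_j-\log s$. A point $(x,y)$ of $\bM_j(-s)$ corresponds to the point $(\tilde x,\tilde y)=s^{-1/2}(x,\,y+T_j^{-1/2}y_j)$ of $\cM(\tau)$. For bounded $y$ we have $|\tilde y|^2/(2\tau)\to\zeta/s<1/2$. So \eqref{eq:N1} applies, and $\bM_j(-s)$ converges in $C^1_{\mathrm{loc}}$, with multiplicity one, to the cylinder of radius $\varrho\sqrt{s+\zeta}$. By \ref{F:cpt} and \ref{F:uniq}, every subsequence of $\bM_j$ has a further subsequence converging to $\bC_\zeta$.
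\end{proof}

Given points $(x_j,y_j,t_j)\in\cS\setminus\{(\orig,0)\}$ tending to the origin, apply the lemma along a subsequence with $T_j=|x_j|^2+\xi(|y_j|)+|t_j|$. The rescaled points subconverge to a point of $\spt\bC_\zeta$. Therefore
\begin{equation}\label{eq:shape}
|x|^2=2m(\xi-t)+o(\xi+|t|)\quad\text{on }\cS .
\end{equation}
In particular $t\le(1+o(1))\xi$ where $t\geq 0$. We henceforth work in a fixed neighborhood of the origin in which $|x|^2\le4m(\xi+|t|)$ on $\cS$. Then $x\to0$ on $\cS$ as $(y,t)\to0$.

For $0\le a<1$ define the \textbf{cylindrical region}
\[
\cG_a=\{(X,t)\in\cS:\ t\le a\xi\}\setminus\{(\orig,0)\}.
\]

\begin{corollary}\label{cor:cyl}
Near the origin, $\cG_a$ consists of regular points with $H\ne0$. It is a smooth graph $x=r(\omega,y,t)\,\omega$, with $r>0$, over all unit vectors $\omega\in\R^{m+1}$ and all small $(y,t)\ne0$ with $t\le a\xi$. Moreover $\partial_tr<0$, and on $\cG_a$
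\begin{equation}\label{eq:cyl}
W=-\frac{(x,0)}m+o(|x|),\quad\ |\nabla\log H|=\frac{o(1)}{\sqrt{\xi+|t|}},\quad\ Z_{M_t}\le\Big(\frac1m+o(1)\Big)H .
\end{equation}
\end{corollary}

\begin{proof}
Let $0\neq(y_j,t_j)\to0$ with $t_j\le a\xi(|y_j|)$, and take $T_j=\xi(|y_j|)+|t_j|$. Along a subsequence, $\xi(|y_j|)/T_j\to\zeta$ and $t_j/T_j\to t'$, where $\zeta-t'\ge(1-a)/2$. By \eqref{eq:shape}, the points of $M_{t_j}$ over $y_j$ stay bounded after rescaling. By Lemma \ref{lem:blowup} and \ref{F:cpt}, the flows $\bM_j$ converge smoothly to $\bC_\zeta$ near time $t'$. All the assertions hold on the cylinder, where the error terms vanish, and so they follow from this convergence. In the estimate of $Z$, points at rescaled distance at least $R$ contribute at most $2/R$.
\end{proof}

\subsection{The dilation estimate}
The compactness argument above does not control $f$, because $f$ involves the product of $W$ with $y$, and $|y|$ is much larger than $\sqrt\xi$. We estimate $f$ by barriers.

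\begin{proposition}\label{prop:f}
For each $a\in[0,1)$ we have $f=o(\xi+|t|)$ on $\cG_a$.
\end{proposition}

\begin{proof}
\emph{Step 1: $t\le0$.} Put $R=4k+16$. The normal velocity of the rescaled flow is $(X\cdot\nu+2tH)/(2\sqrt{-t})=Hf/(2\sqrt{-t})$. On $\{|y|\le R\sqrt{-t}\}$ we have $\sqrt{-t}\,H\to m/\varrho$, so \eqref{eq:utau} gives
\begin{equation}\label{eq:inner}
f=o\big(|t|/|\log|t||\big)\quad\text{on }\cS\cap\{t<0,\ |y|\le R\sqrt{-t}\}.
\end{equation}
It remains to treat
\[
E=\cS\cap\{t<0,\ R\sqrt{-t}\le|y|\le\delta\}.
\]
On $E$ let $\sigma=|y|-\sqrt{-t}$, so that $|y|/2\le\sigma\le|y|$. For small $\delta$, \eqref{eq:cyl} gives $|\nabla\log H|\le1/(8\sqrt{-t})$ on $E$. Hence
\[
\cL\sigma\ge\frac1{2\sqrt{-t}}-\frac k{|y|}-\frac1{4\sqrt{-t}}\ge\frac{R/4-k}{|y|}\ge\frac2\sigma .
\]
As $|\nabla\sigma|\le1$, it follows that $\cL h(\sigma)=h'\cL\sigma-h''|\nabla\sigma|^2\ge0$ for every increasing function $h$ with $sh''(s)\le2h'(s)$. Both $h=\xi$ and $h(s)=s^3$ qualify.

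Fix $\eps>0$. By \eqref{eq:inner}, we can choose $\delta$ so small that $|f|\le\eps\xi(\sigma)$ on $E\cap\{|y|=R\sqrt{-t}\}$. The closure of $E\cap\{|y|=\delta\}$ is a compact subset of $\cG_0$, so $|f|\le K\sigma^3$ there for some $K$. For each $t_1<0$, these two sets contain the parabolic boundary of the compact region $E\cap\{t\le t_1\}$. Since $\cL f=0$, the maximum principle gives
\[
|f|\le\eps\xi(\sigma)+K\sigma^3\le\eps\xi(|y|)+K|y|^3\quad\text{on }E .
\]
By continuity this also holds at $t=0$ for $0<|y|\leq\delta$. As $|y|^3=o(\xi)$ and $\eps$ is arbitrary, the claim follows for $t\le0$.

\emph{Step 2: $t>0$.} Let $p_0=(x_0,y_0,t_0)\in\cG_a$ with $t_0>0$, and put $\xi_0=\xi(|y_0|)$. By \eqref{eq:xi} there is $\delta=\delta(a)\in(0,1/2)$ such that
\[
E'=\cS\cap\{|y-y_0|\le\delta|y_0|,\ 0\le t\le t_0\}\subset\cG_{(1+a)/2},
\]
and $\xi$ is comparable to $\xi_0$ on $E'$. If $p_0$ is close to the origin, \eqref{eq:shape} and \eqref{eq:cyl} give on $E'$
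\[
|\nabla\log H|\le\xi_0^{-1/2},\qquad |f|\le2t+|X||W|\le C|y_0|\sqrt{\xi_0}=o(|y_0|^2).
\]
Let $\psi=e^{(2k+2)t/\xi_0}\big(|y-y_0|^2+\xi_0\big)$ and $b=|y-y_0|/\sqrt{\xi_0}$. Then
\[
e^{-(2k+2)t/\xi_0}\cL\psi\ge(2k+2)(b^2+1)-2k-4b\ge0 .
\]
On the bottom of $E'$ we have $f=o(\xi_0)$ by Step 1, and $\psi\ge\xi_0$. On its side we have $f=o(|y_0|^2)$ and $\psi\ge\delta^2|y_0|^2$. So the maximum principle gives $|f|\le o(1)\psi$ on $E'$. Finally, $\psi(p_0)\le e^{2k+2}\xi_0$.
\end{proof}

\section{Geometric properties of the flow after the singular time}\label{s:tip}

This section proves the following theorem, from which the rest of the paper is derived.

\begin{theorem}\label{thm:tip}
Near the origin, every point of $\cS\cap\{t\ge0\}$ other than the origin is regular and has $y\neq0$ and $H\ne0$. On this set
\begin{equation}\label{eq:key}
|W|^2\le5\xi,\qquad (0,y)\cdot W=(2+o(1))\,\xi .
\end{equation}
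\end{theorem}

\subsection{Transversality passes through singularities}
Parabolic dilations and translations of spacetime are generated by the vector fields
\[
V(X,t)=(\lambda X+v,\ 2\lambda t+\mu),\qquad \lambda,\mu\in\R,\quad v\in\R^{n+1}.
\]
We call them \emph{symmetry fields}. At a regular point with $H\neq0$, put
\[
f_V=2\lambda t+\mu-(\lambda X+v)\cdot W .
\]
Then $V$ is tangent to $\cS$ exactly where $f_V=0$.

\begin{lemma}\label{lem:trans}
Let $D$ be a box such that $B=\cS\cap\partial_pD$ consists of regular points with $H\ne0$. Let $p\in\cS\cap D$, and let $V$ be a symmetry field.
\begin{enumerate}[label={\normalfont(\alph*)}]
\item\label{t:a} If $f_V$ has no zero on $B$, then there are no sequences $p_j,q_j\in\cS$ and $\eps_j\searrow0$ with $p_j\to p$ and $(q_j-p_j)/\eps_j\to V(p)$.
\item\label{t:b} If $p$ is regular, then $H(p)\ne0$ and $f_V(p)\in f_V(B)$.
\item\label{t:c} If $f_V$ has no zero on $B$, the time component of $V(p)$ is zero, and $\Theta(p)<2$, then $p$ is regular.
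\end{enumerate}
\end{lemma}

\begin{proof}
\ref{t:a} The hypotheses persist if $D$ is slightly enlarged, so we may assume that $p$ is an interior point of $D$. Suppose such sequences exist. Let $g_j$ be the parabolic dilation by the factor $1+\lambda\eps_j$, followed by the translation which makes $g_j(p_j)=q_j$. Then
\[
(g_j-\mathrm{id})/\eps_j\to V\quad\text{uniformly on bounded sets}.
\]
The sets $\cS$ and $g_j^{-1}\cS$ are supports of flows, and both contain $p_j\in D$. By \ref{F:avoid} there is $p_j'\in B$ with $g_j(p_j')\in\cS$. A subsequence of $p_j'$ converges to some $p'\in B$. Near $p'$ the set $\cS$ is a smooth hypersurface, so the vector $V(p')=\lim(g_j(p_j')-p_j')/\eps_j$ is tangent to it. Thus $f_V(p')=0$, a contradiction.

\ref{t:b} By \ref{t:a}, a symmetry field whose function has no zero on $B$ is not tangent to $\cS$ at $p$. The field $\partial_t$ has $f_{\partial_t}=1$, so it is not tangent at $p$. This means that $H(p)\ne0$. The field $V-f_V(p)\partial_t$ is tangent at $p$, so its function $f_V-f_V(p)$ has a zero on $B$.

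\ref{t:c} Write $V(p)=(e,0)$. Taking $p_j=q_j=p$ in \ref{t:a} shows that $e\neq0$. Since $B$ is compact, there is an open ball $O$ around $e$ such that, for every $e'\in O$, the function of the field $V+(e'-e,0)$ has no zero on $B$. The value of this field at $p$ is $(e',0)$.

Let $\sqrt{-t}\,\Sigma$ be a tangent flow at $p$, obtained from scales $\ell_j\searrow0$, and let $\Gamma=\bigcup_{s>0}s\cdot\spt\Sigma$. Suppose that two points $Y,Y'\in\Gamma$ satisfy $Y'-Y=\kappa e'$ with $\kappa>0$ and $e'\in O$. Each of them lies in some time slice of the tangent flow. So there are points of $\cS$ of the form
\[
p_j=p+(\ell_jY+o(\ell_j),\,O(\ell_j^2)),\qquad q_j=p+(\ell_jY'+o(\ell_j),\,O(\ell_j^2)).
\]
Then $(q_j-p_j)/(\kappa\ell_j)\to(e',0)$, contrary to \ref{t:a}. Hence $\Gamma$ satisfies a cone condition, and is contained in the graph of a Lipschitz function on $e^\perp$.

Since $\Theta(p)<2$, the varifold $\Sigma$ has multiplicity one. It is cyclic by \ref{F:cpt}, so it defines a nonzero mod $2$ cycle in this graph. The projection to $e^\perp$ is bi-Lipschitz on the graph, so by the constancy theorem $\Sigma$ is the whole graph. In particular $\spt\Sigma=\Gamma$ is a cone, and $\vec H=-X^\perp/2=0$. A Lipschitz weak solution of the minimal surface equation is smooth by the De Giorgi--Nash theorem, and a smooth cone is a hyperplane. Thus $\Theta(p)=1$, and $p$ is regular.
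\end{proof}

\subsection{Proof of Theorem \ref{thm:tip}}
Fix $a\in[7/8,1)$. Let $p_0=(x_0,y_0,t_0)\in\cS$ be close to the origin and distinct from it, with $t_0\ge0$. Put $\xi_0=\xi(|y_0|)$, which is positive by \eqref{eq:shape}.

\emph{Case 1: $t_0\le a\xi_0$.} Corollary \ref{cor:cyl} applies at $p_0$. With \eqref{eq:shape} it gives $|W|^2\le(2+o(1))\xi_0$ and $(x_0,0)\cdot W=-2(\xi_0-t_0)+o(\xi_0)$. By Proposition \ref{prop:f},
\[
(0,y_0)\cdot W=2t_0-f-(x_0,0)\cdot W=2\xi_0+o(\xi_0).
\]

\emph{Case 2: $t_0>a\xi_0$.} Put $T=t_0/a$. By \eqref{eq:shape},
\begin{equation}\label{eq:p0}
aT-o(T)\le\xi_0<T,\qquad |x_0|^2\le2m(1-a)T+o(T).
\end{equation}
So $p_0$ lies in the box
\[
D=\{|x|\le3\sqrt{mT},\ \ \xi\le T,\ \ -T\le t\le t_0\}.
\]
On $\cS\cap D$ we have $|x|^2\le4mT+o(T)$, again by \eqref{eq:shape}. Hence $B=\cS\cap\partial_pD$ lies in the faces $\{\xi=T\}$ and $\{t=-T\}$, and so $B\subset\cG_a$. Corollary \ref{cor:cyl} and Proposition \ref{prop:f} give
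\begin{equation}\label{eq:B}
|W|^2\le(4+o(1))\,T/m,\qquad f=o(T)\qquad\text{on }B .
\end{equation}
Consider the generator of the dilations centered at $(x_0,0,t_0)$:
\[
V=\big(X-(x_0,0),\ 2(t-t_0)\big),\qquad f_V=f-2t_0+(x_0,0)\cdot W .
\]
By \eqref{eq:p0} and \eqref{eq:B},
\begin{equation}\label{eq:fV}
|f_V+2aT|\le\big(\sqrt{8(1-a)}+o(1)\big)T\qquad\text{on }B .
\end{equation}
Since $2a\ge7/4$ and $8(1-a)\le1$, we conclude that $f_V<0$ on $B$. Also $V(p_0)=((0,y_0),0)$, and $\Theta(p_0)<2$ by \ref{F:tan}. Lemma \ref{lem:trans}\ref{t:c} shows that $p_0$ is regular.

By Lemma \ref{lem:trans}\ref{t:b}, $H(p_0)\neq0$. Applied to spatial translations, the same statement extends the bound for $|W|$ in \eqref{eq:B} to $p_0$. So $|W(p_0)|^2\le(32/7+o(1))\xi_0\le5\xi_0$. Applied to $V$, it extends \eqref{eq:fV} to $p_0$, where $f_V=-(0,y_0)\cdot W$. With \eqref{eq:p0} this gives
\[
\Big|\frac{(0,y_0)\cdot W(p_0)}{\xi_0}-2\Big|\le2(1-a)+\frac{\sqrt{8(1-a)}}a+o(1).
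\]
The two cases cover all points, and $a$ may be taken arbitrarily close to $1$. This proves \eqref{eq:key}. \qed

\section{Proof of Main Theorem}\label{s:proof}

Let $r_\circ$ be small, and note that $t_\circ=\xi(r_\circ)/4=o(r_\circ^2)$. By \eqref{eq:shape}, $|x|=o(r_\circ)$ on $N_t$ for $|t|\le t_\circ$. So $N_t$ meets $\partial Q$ only where $|y|=r_\circ$, and these points lie in $\cG_{1/4}$.

\subsection{Graphicality and topology}
Item \ref{i:iso} follows from Corollary \ref{cor:cyl} for $t\le0$ and from Theorem \ref{thm:tip} for $t>0$. The monotonicity formula bounds the area ratios, so $\bM(0)$ has no atom at $\orig$. Thus $\bM(t)$ is the area measure of $N_t$ in $Q$ for every $|t|\le t_\circ$.

Corollary \ref{cor:cyl} gives \ref{i:before}, and it gives \ref{i:bdy} with
\[
\cU(t)=\{(s\omega,y):\ |\omega|=1,\ |y|=r_\circ,\ 0\le s\le r(\omega,y,t)\}.
\]
It also shows that $N_0$ is the graph of $r(\omega,y,0)-\varrho$, where we set $r(\omega,0,0)=0$. By \eqref{eq:shape}, $r(\omega,y,0)=(1+o(1))\varrho\sqrt\xi$. This is \ref{i:at}.

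Let $0<t\le t_\circ$. By Theorem \ref{thm:tip}, $N_t$ is a compact smooth hypersurface with boundary $\partial\cU(t)$. It avoids $\{y=0\}$ and is nowhere tangent to $(0,y)$. That vector spans the kernel of the differential of $(x,y)\mapsto(x,r_\circ y/|y|)$. So $\bP_t$ is a local diffeomorphism onto its image, and it is the identity on $\partial N_t$.

The number of preimages under $\bP_t$ is therefore locally constant on $\cC^*_{n,k}(r_\circ)\setminus\partial\cU(t)$. It is zero for large $|x|$, and hence everywhere outside $\cU(t)$. The interior of $N_t$ has open image, so it is mapped into the interior of $\cU(t)$. Thus each point of $\partial\cU(t)$ has exactly one preimage, and by compactness so does each nearby point of $\cU(t)$. The number is then one on all of $\cU(t)$, which proves \ref{i:after}.

Now $N_{-t_\circ}\cong\bS^m\times\overline\BB{}^k$ and $N_t\cong\overline\BB{}^{m+1}\times\bS^{k-1}$. Both boundaries are parametrized by $(\omega,y/|y|)\in\bS^m\times\bS^{k-1}$, and they are joined by the isotopy in \ref{i:bdy}. This is \ref{i:top}.

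\subsection{Mean convexity}
In $Q$, the set $N_t$ bounds the region
\[
K_t=\begin{cases}\{(s\omega,y)\in\overline Q:\ 0\le s\le r(\omega,y,t)\},&t\le0,\\
\{(x,\lambda y)\in\overline Q:\ (x,y)\in N_t,\ \lambda\ge1\},&t>0 .\end{cases}
\]
By \eqref{eq:cyl} and \eqref{eq:key}, $W$ points into $K_t$ at every regular point. So $\nu$ is the outward normal, and the mean curvature with respect to it is positive.

Suppose that $X=(x,y)\in N_t\cap N_{t'}$ with $-t_\circ\le t<t'\le t_\circ$. Apply \ref{F:avoid} to $\cS$ and its time translate by $t-t'$ in the box $\overline Q\times[-t_\circ,t]$. After replacing $X,t,t'$, we may assume that $|y|=r_\circ$ or $t=-t_\circ$. If $t'\le\xi/2$, we contradict the strict monotonicity of $r(\omega,y,\cdot)$. This covers the case $|y|=r_\circ$. Otherwise $t=-t_\circ$ and $t'>0$, and \eqref{eq:shape} gives
\[
2m(\xi+t_\circ)-o(t_\circ)\le|x|^2\le2m\xi+o(t_\circ),
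\]
which is absurd for small $r_\circ$. This proves \ref{i:mc}.

\subsection{Noncollapsing}
Write $Z=Z_{N_t}$. By \eqref{eq:cyl}, $Z\le H/\alpha$ on $\cG_{1/2}$ if $r_\circ$ is small. It remains to prove this on
\[
\cT=\{(X,t):\ X\in N_t,\ 0<t\le t_\circ,\ \xi\le2t\}.
\]
By \eqref{eq:xi}, \eqref{eq:shape} and \eqref{eq:key}, on $\cT$ we have
\begin{equation}\label{eq:T}
\xi\ge t/2,\qquad |W|^2\le10t,\qquad |y|^2\le Ct|\log t|,\qquad |y|\le\tfrac45r_\circ .
\end{equation}

\emph{Step 1: $Z/H\le C|\log t|^{5/2}$ on $\cT$.} Let $(X_0,t_0)\in\cT$ with $X_0=(x_0,y_0)$. Put $d=c\sqrt{t_0}$ for a small constant $c$, and $e=(0,y_0)/|y_0|$. Note that $d=o(|y_0|)$. On the part of $\cS$ in $\BB_d(X_0)\times(t_0-d^2,t_0]$ we have $t_0/4\le\xi\le4t_0$. So \eqref{eq:key} gives there
\[
|W|\le C\sqrt{t_0},\qquad (0,y_0)\cdot W\ge\xi-d|W|\ge t_0/8 .
\]
Hence $-\nu\cdot e\ge1/\Lambda$ with $\Lambda=C|\log t_0|^{1/2}$. A segment in $\BB_d(X_0)$ with direction $e$ can therefore only enter $K_t$, and so it meets $N_t$ at most once. Thus the flow is a graph in this ball, and \ref{F:EH} gives $|A|\le C\Lambda^2/d$ in $\BB_{d/2}(X_0)$ at time $t_0$.

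The graphing function has gradient at most $\Lambda$. It is therefore defined on the disc of radius $d/(4\Lambda)$ about the projection of $X_0$, and its graph over this disc stays in $\BB_{d/2}(X_0)$. There its Hessian is at most $\Lambda^3|A|\le C\Lambda^5/d$. By Taylor's formula, the quotient in \eqref{eq:Z} is at most $C\Lambda^5/d$ when $|X_0-Y|\le d/(4\Lambda)$. For the other points $Y$ it is at most $8\Lambda/d$. So $Z/H=Z|W|\le C\Lambda^5$ at $(X_0,t_0)$.

\emph{Step 2: removing the logarithm.} The tangential part of $\nabla W$ is $-A/H$. Hence \eqref{eq:L} gives
\[
\cL|W|^2=-2|\nabla W|^2\le-2|A|^2/H^2\le-2/n .
\]
Let $\beta=1/(20n)$ and $\Phi=t^{-\beta}\big(20-|W|^2/t\big)$. On $\cT$, by \eqref{eq:T},
\begin{equation}\label{eq:Phi}
\Phi\ge10\,t^{-\beta},\qquad \cL\Phi\ge t^{-\beta-1}\big(2/n-20\beta\big)>0 .
\end{equation}
Fix $\eps>0$. The function $Z/H-\eps\Phi$ is continuous on $\cT$, since the $N_t$ form a smooth family of compact embedded hypersurfaces for $t>0$. By Step 1 it tends to $-\infty$ uniformly as $t\searrow0$. So it attains a maximum $\gamma$ at some $(X,t)\in\cT$.

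Suppose that $\gamma>1/\alpha$. Then $Z>H/\alpha$ at $(X,t)$. So this point is not in $\cG_{1/2}$, and $\cT$ contains a backward neighborhood of it in $\cS$. For $Y\in\partial N_t$ the quotient in \eqref{eq:Z} is at most $10/r_\circ$ by \eqref{eq:T}. This is less than $H/\alpha$, because $H\ge(10t_\circ)^{-1/2}$ and $t_\circ=o(r_\circ^2)$. So the supremum is not attained on $\partial N_t$.

The smooth function $\phi=H(\gamma+\eps\Phi)$ touches $Z$ from above at $(X,t)$. By Lemma \ref{lem:twopoint} and \eqref{eq:L},
\[
0\ge(\Box-|A|^2)\phi=\eps H\cL\Phi ,
\]
contrary to \eqref{eq:Phi}. Therefore $Z/H\le1/\alpha+\eps\Phi$ on $\cT$. Letting $\eps\to0$ proves \ref{i:nc} and completes the proof of Theorem \ref{thm:main}. \qed

\subsection{Proof of Corollary \ref{cor:rate}}
Let $s(t)=\min_{N_t}|y|$. By \eqref{eq:shape}, $\xi(s(t))\ge(1-o(1))t$. By Corollary \ref{cor:cyl}, $\xi(s(t))\le t/a$ for each $a\in(0,1)$ and all small $t$. So $\xi(s(t))=(1+o(1))t$, and \eqref{eq:xi} gives the first formula. By \eqref{eq:key},
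\[
H=\frac1{|W|}\le\frac{|y|}{(0,y)\cdot W}=(1+o(1))\frac{|y|}{2\xi}.
\]
Equality holds where $|y|=s(t)$, since $(0,y)$ is normal to $N_t$ there. The function $s/\xi(s)$ is decreasing, and $H$ is bounded outside each neighborhood of the origin. Hence $\max_{N_t}H=(1+o(1))s(t)/(2t)$, which is the second formula. \qed

\appendix
\section{The two-point inequality}

The inequality below is due to Andrews--Langford--McCoy \cite{ALM13}, building on \cite{And12}; see also \cite{Bre15}. It is stated there for closed hypersurfaces, so we include the computation to show that it is local.

\begin{lemma}\label{lem:twopoint}
Let $N_t$ be a smooth mean curvature flow of compact embedded hypersurfaces with boundary, and put $Z=Z_{N_t}$. Let $X$ be an interior point of $N_{t_0}$ at which the supremum \eqref{eq:Z} is positive and is not attained on $\partial N_{t_0}$. Suppose that $\phi$ is smooth and $\phi\ge Z$ on a backward neighborhood of $(X,t_0)$, with equality at $(X,t_0)$. Then $\Box\phi\le|A|^2\phi$ at $(X,t_0)$.
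\end{lemma}

\begin{proof}
We are free to reverse the sign of $\nu$. Choose an orthonormal basis at $X$ with $\nabla_{e_i}\nu=\lambda_ie_i$. Letting $Y\to X$ in \eqref{eq:Z} shows that $|\lambda_i|\le Z$. If equality holds for some $i$, choose the sign so that $\lambda_i=\phi$. Then the claim follows from the inequality $A\le\phi g$ and Simons' equation $\Box A=|A|^2A$, written in a moving orthonormal frame.

Otherwise the supremum is attained at an interior point $Y\ne X$. Choose the sign so that $(X-Y)\cdot\nu>0$, and put $r=1/\phi$ and $P=X-r\nu$. Note that $1-r\lambda_i>0$. The two-point function
\[
G=\tfrac12\big(|Y-P|^2-r^2\big)=r\big(\tfrac\phi2|X-Y|^2-(X-Y)\cdot\nu\big)
\]
is nonnegative at nearby pairs for $t\le t_0$, and vanishes at our pair. There $w=(Y-P)/r$ is a unit normal at $Y$, and $w\ne\nu$. Write $r_i=\nabla_ir$ and $w_i=w\cdot e_i$. We have
\[
\nabla_iP=(1-r\lambda_i)e_i-r_i\nu,\qquad \Box P=-(\Box r+r|A|^2)\nu+2\sum_i r_i\lambda_ie_i .
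\]
The first order condition in $X$ is $w\cdot\nabla_iP=-r_i$, that is,
\[
(1-r\lambda_i)w_i=-r_i(1-w\cdot\nu).
\]
It implies that the vectors $\bar e_i=(\nabla_iP+r_iw)/(1-r\lambda_i)$ form an orthonormal basis of $w^\perp=T_YN_{t_0}$, and that $\bar e_i-\nabla_iP=r\lambda_i\bar e_i+r_iw$.

Apply $\partial_t-\sum_i(\partial_{e_i}+\partial_{\bar e_i})^2$ to $G$, using normal coordinates at $X$ and at $Y$. Since $\Box Y=0$, we obtain
\begin{align*}
0&\ge-r\,w\cdot\Box P-r\Box r-\sum_i\big(|\bar e_i-\nabla_iP|^2-r_i^2\big)\\
&=r(1-w\cdot\nu)\Big(-\Box r-r|A|^2+2\sum_i\frac{\lambda_ir_i^2}{1-r\lambda_i}\Big).
\end{align*}
As $1-w\cdot\nu>0$, this gives
\[
\Box\phi=-\frac{\Box r}{r^2}-\frac{2|\nabla r|^2}{r^3}\le|A|^2\phi-\frac2{r^3}\sum_i\frac{r_i^2}{1-r\lambda_i}\le|A|^2\phi .\qedhere
\]
\end{proof}

\end{document}
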